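\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The order of growth in Kuperberg's cylinder problem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every sufficiently large dimension $n$, the largest number of non-overlapping
infinite cylinders of radius $r$ that can touch the unit ball is of order exactly $r^{-(n-3/2)}$ as
$r\to0$. Parallel cylinders give only $r^{-(n-2)}$. The upper bound is the classical volume bound.
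We attain it, up to a constant factor, by a construction based on digit expansions. The proof does
not use a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Formulation}

Let $n\ge3$. A \emph{cylinder} of radius $r$ in $\R^n$ is the set of points within distance $r$ of a
line, its axis. Let $N_n(r)$ be the largest number of cylinders of radius $r$ that have pairwise
disjoint interiors and are all externally tangent to the unit ball. Mati\'c and Radoi\v ci\'c
\cite{MR} recently proved Kuperberg's conjecture that $N_3(1)=6$. The general form of Kuperberg's
problem asks for the whole function, and in particular for its growth as $r\to0$
\cite[Section~2.4]{BMP}.

Parallel cylinders correspond to balls touching a ball in $\R^{n-1}$, so their largest number is of
order $r^{-(n-2)}$. A comparison of volumes gives $N_n(r)=O(r^{-(n-3/2)})$. That comparison sees
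only a piece of length about $\sqrt r$ of each cylinder. We show that in high dimensions it gives
the right order nevertheless.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. For every $n\ge n_0$ there are constants
$0<c_n<C_n$ such that
\[
c_n\,r^{-(n-3/2)}\;\le\;N_n(r)\;\le\;C_n\,r^{-(n-3/2)}\qquad\text{for all }0<r\le1 .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Let $n\ge n_0$.
\begin{enumerate}[leftmargin=2.2em,label=(\alph*)]
\item As $N\to\infty$, the supremum of the common radius of $N$ non-overlapping cylinders touching
the unit ball is of order $N^{-2/(2n-3)}$.
\item For $0<r\le1$, non-overlapping cylinders of radius $r$ touching the unit ball can fill a
proportion of the shell $1\le|x|\le1+3r$ that is bounded below by a positive constant depending
only on $n$.
\end{enumerate}
\end{corollary}

The number $n_0$ given by the proof is effective but enormous, and we have not tried to reduce it.
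We do not determine the order of growth in low dimensions. In particular, the case $n=3$ remains
open.

\subsection{On the use of AI}

The construction and the text of this paper were produced by Claude, an AI model made by Anthropic.
No step relies on a machine computation, and every estimate can be checked by hand.

\subsection{History of the problem and overview of the literature}

The problem goes back to Kuperberg \cite{K}. Heppes and Szab\'o \cite{HS} proved $N_3(1)\le8$, and
Bra\ss{} and Wenk \cite{BW} proved $N_3(1)\le7$. The value $6$ was obtained in \cite{MR} from a
semidefinite certificate, and again by Glazyrin \cite{G1} by a different method. Ogievetsky and
Shlosman \cite{OS} found the largest known radius for six cylinders. Mati\'c, Radoi\v ci\'c and
Spomer \cite{MRS} determined the optimal radius for four.

Much less was known for thin cylinders. The area argument of \cite{BW} gives $N_3(r)=O(r^{-3/2})$,
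and our upper bound is the same argument in $\R^n$. The question whether the parallel configuration
has the right order appears in \cite{G1}; see also \cite[Problem~13.3]{MRS}. Glazyrin \cite{G2}
showed that it does not, by proving $N_3(r)\ge cr^{-1}\log(1/r)$. He also reports an announcement by
Vu-Le of the bound $N_3(r)\ge cr^{-25/22}$, which uses sets of integers without cube differences.
Placing such configurations in parallel layers gives the exponent $n-2+\frac3{22}$ in $\R^n$. To our
knowledge, the order of growth had not been determined in any dimension $n\ge3$.

A related question is the minimal distance problem for point--line pairs in the plane. There Logunov
and Zakharov \cite{LZ} gained a power by a fractal construction, and Pohoata \cite{P} reached the
sharp exponent using number fields. Our construction has two other antecedents. Using different
digits to compress a family of curves at different values of a parameter is the idea behind the
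Besicovitch-type sets of Sawyer \cite{S} and Wisewell \cite{W}. The pair of shifted grids in
Section~\ref{subsec:digits} is the one-third trick; see for example \cite{Ok}. We prove everything
that we use from these sources.

\subsection{A topological obstruction}\label{subsec:obstruction}

The main difficulty is easiest to see when the sphere is replaced by the parabolic cylinder
$\{(X,Y,Z)\in\R\times\R^k\times\R:Z=X^2\}$. A triple $(t,y,\sigma)\in\R\times\R^k\times\R^k$
determines the tangent line
\[
Y=y+(X-t)\sigma,\qquad Z=X^2-(X-t)^2 .
\]
Two such lines with $t\ne t'$ can meet only at $X=\frac12(t+t')$, and they do so exactly when
\begin{equation}\label{eq:omega}
y-y'-\tfrac12(t-t')(\sigma+\sigma')
\end{equation}
vanishes. This expression changes sign when the lines are exchanged. If $\sigma$ is a continuous
function of $(t,y)$ on a ball in $\R^{1+k}$, the Borsuk--Ulam theorem therefore gives two lines that
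meet, however small the ball is.

So one cannot simply sample a continuous family of disjoint tangent lines. The slopes should jump at
every scale. On the other hand, the volume bound does not allow us to give up a fixed fraction of
the space at every scale to make room for the jumps. Lemma~\ref{lem:separation} reconciles these two
demands.

\section{The configuration space}\label{sec:space}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm. Primes never denote
derivatives.

Let $M_n(\delta)$ be the largest number of lines tangent to the unit sphere of $\R^n$ with pairwise
distances at least $\delta$. Axes of touching cylinders are tangent to the sphere of radius $1+r$,
and the cylinders do not overlap exactly when the axes are at least $2r$ apart. Hence
\begin{equation}\label{eq:dictionary}
N_n(r)=M_n\Bigl(\frac{2r}{1+r}\Bigr).
\end{equation}

\begin{lemma}\label{lem:basic}
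Let $n\ge3$ and $0<\delta\le1$. Then
\begin{enumerate}[leftmargin=2.2em,label=(\alph*)]
\item $M_n(\delta)\le C\delta^{-(n-3/2)}$, where $C$ depends only on $n$;
\item $M_{n+1}(\delta)\ge\delta^{-1}M_n(2\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On each line take the segment of length $2\sqrt\delta$ centered at the point of tangency. The
open $\frac\delta2$-neighborhoods of these segments are disjoint, and each has volume at least a
constant times $\delta^{n-1/2}$. They lie in the shell $1-\delta\le|x|\le1+\delta$, whose volume is
$O(\delta)$.

(b) Choose at least $1/\delta$ heights $z\in[-\frac12,\frac12]$ that are $\delta$ apart. In the
hyperplane $x_{n+1}=z$ place a configuration of $M_n(2\delta)$ lines, scaled by
$\sqrt{1-z^2}\ge\frac12$. All these lines are at distance $1$ from the origin and at least $\delta$
from each other.
\end{proof}

Part (a) and \eqref{eq:dictionary} give the upper bound in Theorem~\ref{thm:main}. By part (b), the
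lower bound follows once we find a single $n_0$ for which
$M_{n_0}(\delta)\ge c\delta^{-(n_0-3/2)}$ for all small $\delta$.

Corollary~\ref{cor:main}(a) follows from the theorem because $N_n$ is non-increasing. For part (b),
each cylinder contains the $r$-neighborhood of the central segment of length $2\sqrt r$ of its axis.
This neighborhood lies in the shell and has volume of order $r^{n-1/2}$, while the shell has volume
of order $r$.

\section{Strategy for the proof}\label{sec:strategy}

A \emph{track} is a triple $(t,y,\sigma)\in\R\times\R^k\times\R^k$. We call $t$ its \emph{time} and
$\sigma$ its \emph{slope}, and we attach to it the affine function
\[
Y(X)=y+(X-t)\sigma .
\]
In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to the existence of a family of
tracks with four properties, \ref{H:size}--\ref{H:count}.

In Section~\ref{sec:block} we construct a \emph{block}. It assigns slopes to almost all points of a
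unit cube, so that \eqref{eq:omega} stays away from zero whenever $1/B\le|t-t'|\le1/8$. It also
assigns one of only $B^{1/8}$ \emph{labels} to each of these points. Tracks with the same time and
the same label never meet.

In Section~\ref{sec:assembly} we superpose rescaled blocks to deal with all time differences from
$1$ down to a constant times $\sqrt\delta$. Tracks with the same time and different labels are then
separated by a small change of their times.

\section{Reduction to a problem about affine functions}\label{sec:reduction}

\begin{theorem}\label{thm:tracks}
Let $k\ge1$ and $c>0$. Suppose that for every sufficiently small $\delta>0$ there is a finite family
$\mathcal F$ of tracks with the following properties, where $S=\delta^{2/5}$.
\begin{enumerate}[leftmargin=2.6em,label=(H\arabic*)]
\item\label{H:size} Every track satisfies $0\le t\le\frac12$, $\|y\|\le S$ and $\|\sigma\|\le S$.
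\item\label{H:times} Any two tracks satisfy $t=t'$ or $|t-t'|\ge\frac12\delta^{3/4}$.
\item\label{H:sep} Any two distinct tracks satisfy $\|Y(X)-Y'(X)\|\ge\delta$ for every $X\in\R$ with
\begin{equation}\label{eq:window}
|t-t'|\,|2X-t-t'|\le\delta .
\end{equation}
\item\label{H:count} $\#\mathcal F\ge c\,\delta^{-1/2}(S/\delta)^k$.
\end{enumerate}
Then Theorem~\ref{thm:main} holds with $n_0=2k+2$.
\end{theorem}

\begin{proof}
Identify $\R^{2k+2}$ with $\C\times\C^k$. The implied constants below depend only on $k$. Note that
$\delta\le S^2=o(\delta^{3/4})$ and $S^3=o(\delta)$.

\emph{Step 1: the lines.} Take $(t,y,\sigma)\in\mathcal F$ and $w\in\delta\Z^k\cap[0,S]^k$. Put
\[
\theta=\arcsin t\in[0,\tfrac\pi6],\qquad \zeta=y+iw,\qquad
p_0=e^{i\theta}(1,\zeta),\qquad v_0=ip_0+(0,\sigma).
\]
Let $p,v$ be obtained from $p_0,v_0$ by Gram--Schmidt orthonormalization over $\R$. The line
$p+\R v$ is tangent to the unit sphere. Its points are $p+v\tan\varphi$ with
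$|\varphi|<\frac\pi2$. Such a point has norm $1/\cos\varphi$, and its radial projection to the
sphere is $x=p\cos\varphi+v\sin\varphi$.

The real Gram matrix of $p_0,v_0$ is $I+O(S^2)$. So $p-p_0$ and $v-v_0$ are real combinations of
$p_0,v_0$ with coefficients $O(S^2)$. The $\C^k$-components of $p_0$ and $v_0$ are $O(S)$. Writing
$x=(x_0,x_*)$ and $\alpha=\theta+\varphi$, we obtain
\begin{equation}\label{eq:x}
x_0=e^{i\alpha}+O(S^2),\qquad
z:=\frac{x_*}{x_0}=\zeta+\sigma e^{-i\alpha}\sin\varphi+O(S^3).
\end{equation}
Put $X_1=\sin\alpha\cos\varphi$. Since $t=\sin(\alpha-\varphi)$, we have
\begin{equation}\label{eq:X}
X_1-t=\cos\alpha\sin\varphi,\qquad\text{and hence}\qquad \re z=Y(X_1)+O(S^3).
\end{equation}

\emph{Step 2: the lines are at least $\rho=\delta/10$ apart.} Suppose that two of the lines contain
points at distance less than $\rho$. We show that they come from the same track and the same $w$.
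Radial projection is $1$-Lipschitz outside the open unit ball, so $|x-x'|<\rho$. Comparing the norms
of the two points gives $|\cos\varphi-\cos\varphi'|<\rho$. As $|x_0|,|x_0'|\ge\frac12$ and
$|\alpha-\alpha'|\le\frac{7\pi}6$, it follows from \eqref{eq:x} that
\begin{equation}\label{eq:close}
|z-z'|\le6\rho,\qquad \alpha-\alpha'=O(S^2),\qquad X_1-X_1'=O(S^2).
\end{equation}
Define
\[
X=\tfrac12(t+t')+\tfrac12\cos\alpha\,(\sin\varphi+\sin\varphi').
\]
By \eqref{eq:X} and \eqref{eq:close}, $X$ is within $O(S^2)$ of $\frac12(X_1+X_1')$, and so of both
$X_1$ and $X_1'$. Therefore
\[
\|Y(X)-Y'(X)\|\le6\rho+O(S^3)<\delta .
\]
We claim that $X$ satisfies \eqref{eq:window}. This is clear if $t=t'$. Otherwise \ref{H:times}
gives $|\varphi-\varphi'|\ge|\theta-\theta'|-O(S^2)\ge\frac12|t-t'|$, and so
\[
\rho>2\Bigl|\sin\frac{\varphi+\varphi'}2\Bigr|\,\Bigl|\sin\frac{\varphi-\varphi'}2\Bigr|
\ge\frac{|\varphi+\varphi'|\,|t-t'|}{\pi^2}\ge\frac{|2X-t-t'|\,|t-t'|}{\pi^2}.
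\]
Since $\pi^2\rho<\delta$, the claim holds. By \ref{H:sep} the two tracks coincide. Then
$\varphi-\varphi'=\alpha-\alpha'=O(S^2)$, and \eqref{eq:x} gives $|w-w'|\le6\rho+O(S^3)<\delta$.
Hence $w=w'$.

\emph{Step 3: copies along the Hopf fibration.} On $\C\mathrm P^k$ use the metric
$\min_{|\lambda|=1}|x-\lambda x'|$, where $x,x'$ are unit representatives. By \eqref{eq:x}, the
points of all our lines represent points of $\C\mathrm P^k$ within $C_1S$ of $[1:0]$, for some
constant $C_1\ge1$. This space has real dimension $2k$, so it contains at least $c_1S^{-2k}$ points
at mutual distances at least $3C_1S$. For each of them, apply to our configuration a unitary map that
carries $[1:0]$ to that point. The radial projections of lines in different copies are at least
$C_1S\ge\rho$ apart, and so are the lines themselves. By \ref{H:count},
\[
M_{2k+2}(\delta/10)\;\ge\;c_1S^{-2k}\cdot(S/\delta)^k\cdot\#\mathcal F\;\ge\;c_1c\,\delta^{-2k-1/2}.
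\]
Since $2k+\frac12=n_0-\frac32$, the theorem follows from Section~\ref{sec:space}.
\end{proof}

\section{The block}\label{sec:block}

A \emph{$Q$-cube} is a set of the form $\prod_i[n_i/Q,(n_i+1)/Q)$ with integers $n_i$.

\begin{proposition}\label{prop:block}
There are integers $h,A\ge1$ and $m\ge2$, and a number $\gamma>0$, such that the following holds for
every sufficiently large power $B$ of $m$, with $Q=B^A$. There are a union of $Q$-cubes
$G\subset\R\times\R^h$ and functions
\[
s:G\to[-1,1]^h,\qquad \lambda:G\to\Z\cap[0,B^{1/8}),
\]
constant on each $Q$-cube, such that $G$, $s$ and $\lambda$ are $\Z^{1+h}$-periodic and
\begin{enumerate}[leftmargin=2.6em,label=(B\arabic*)]
\item\label{B:dense} $G\cap[0,1)^{1+h}$ has measure at least $1-B^{-\gamma}$;
\item\label{B:tri} the $i$-th coordinate of $s(\tau,\xi)$ is determined by $\tau$, by
$\lambda(\tau,\xi)$, and by the coordinates of $\xi$ with index greater than $i$;
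\item\label{B:sep} if $(\tau,\xi),(\tau',\xi')\in G$, $\lfloor\tau\rfloor=\lfloor\tau'\rfloor$ and
$1/B\le|\tau-\tau'|\le1/8$, then
\[
\bigl\|\xi-\xi'-\tfrac12(\tau-\tau')\bigl(s(\tau,\xi)+s(\tau',\xi')\bigr)\bigr\|\ge1/Q .
\]
\end{enumerate}
\end{proposition}

We first solve a scalar version of the problem, with polynomial curves in place of lines. We then
encode each polynomial by an affine function with several coordinates.

\subsection{The constants}

Put $\Lambda=2^{176}$. Fix even polynomials $p,q$ with $p(0)=q(0)=0$ and $p\ge0$ on $\R$, such that
\begin{equation}\label{eq:pq}
|p(x)-1|\le0.01\quad\text{and}\quad|4x\,q(x)-1|\le0.01\qquad\text{for }\frac1{8\Lambda}\le x\le\frac18 .
\end{equation}
By the Weierstrass theorem they can be found in the form $p(x)=(x^2p_1(x^2))^2$ and
$q(x)=x^2q_1(x^2)$. Let $d\ge2$ bound their degrees, and choose $A_0$ with
\begin{equation}\label{eq:growth}
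|p(x)|,\ |q(x)|\le A_0\max(x^2,|x|^d)\qquad\text{for all }x\in\R .
\end{equation}
Now fix an integer $K$ so large that the numbers $m=\Lambda^K$ and $b=16m^{d+1}$ satisfy
\begin{equation}\label{eq:m}
m\ge200A_0,\qquad m\ge600\Lambda,\qquad m\ge8\log_2b .
\end{equation}

Divide the base-$b$ digits $0,\dots,b-1$ into $16$ consecutive \emph{runs} of length $m^{d+1}$. Call
the first $m^d$ digits of each run \emph{special}. There are $b/m$ special digits. Let $\mathsf P$
be the law of a random number in $[0,1]$ whose base-$b$ digits are independent and uniformly
distributed over the special digits. Define the $1$-periodic function
\[
F(y)=\mathsf P\bigl([0,\{y\})\bigr),
\]
where $\{y\}$ is the fractional part. Thus $F$ is a Cantor staircase that drops back to $0$ at each
integer. Each interval $[\frac i{16},\frac{i+1}{16})$ in $[0,1)$ has $\mathsf P$-measure
$\frac1{16}$, so
\begin{equation}\label{eq:F1}
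|F(y)-\{y\}|\le\tfrac1{16}.
\end{equation}
A $b$-adic interval of length $b^{-l}$ has $\mathsf P$-measure at most $(m/b)^l$. Hence, for
$N\in\Z$, $l\ge1$ and $0\le z<1$,
\begin{equation}\label{eq:F2}
0\le F\Bigl(\frac{N+z}{b^l}\Bigr)-F\Bigl(\frac N{b^l}\Bigr)\le\Bigl(\frac mb\Bigr)^l,
\qquad
F\Bigl(\frac{N+1}{b^l}\Bigr)-F\Bigl(\frac N{b^l}\Bigr)\le\Bigl(\frac mb\Bigr)^l .
\end{equation}

\subsection{Separating polynomials}\label{subsec:digits}

Let $J\ge1$ and $B=m^J$. A \emph{channel} is a pair $c=(e,\iota)$ with $e\in\{0,\dots,K-1\}$ and
$\iota\in\{0,\frac13\}$. There are $2K$ channels. For a given channel put
\[
\ell_i=\Lambda^{-e}m^{-i},\qquad
w_i(\tau)=\frac1m\Bigl\lfloor m\Bigl\{\frac{\tau-\iota}{\ell_i}\Bigr\}\Bigr\rfloor .
\]
The intervals $\iota+\ell_i[N,N+1)$ with $N\in\Z$ are the \emph{cells of level $i$}. They are nested,
and $w_i$ is constant on the cells of level $i+1$. For $\tau,y\in\R$ define a polynomial in $a$ by
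\begin{equation}\label{eq:Phi}
\Phi^c_{\tau,y}(a)=\sum_{i=0}^{J-1}b^{-i}\Bigl(w_i(\tau)\,q(a/\ell_i)-F(b^iy)\,p(a/\ell_i)\Bigr).
\end{equation}
It is even, has degree at most $d$, and vanishes at $0$. Since
$b^{-i}\ell_i^{-d}\le m^d(16m)^{-i}$, its coefficients are bounded independently of $J$, $\tau$
and $y$.

\begin{lemma}\label{lem:separation}
Let $\frac1{4B}\le|\tau-\tau'|<\frac14$ and $a=\frac12|\tau-\tau'|$. There is a channel $c$ such that
\[
\bigl|y+\Phi^c_{\tau,y}(a)-y'-\Phi^c_{\tau',y'}(a)\bigr|\ge b^{-J}\qquad\text{for all }y,y'\in\R .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the channel.} The numbers $\Lambda^{-e}m^{-j}$ with $0\le e<K$ and $0\le j<J$ are all
the powers of $\Lambda$ from $\Lambda/B$ to $1$. So we can choose $e$ and $j<J$ with
\[
\frac1{8\Lambda}\le x:=\frac a{\ell_j}<\frac18 .
\]
Since $1/\ell_j$ is a power of $2$, the sets $\ell_j\Z$ and $\frac13+\ell_j\Z$ are at distance
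$\ell_j/3>|\tau-\tau'|$. The closed interval with endpoints $\tau,\tau'$ misses one of them. Hence,
for a suitable $\iota$, the points $\tau$ and $\tau'$ lie in one cell of level $j$. This fixes $c$.

Now $w_i(\tau)=w_i(\tau')$ for $i<j$, and $|w_j(\tau)-w_j(\tau')|$ differs from $2x$ by at most
$1/m$. By \eqref{eq:pq} we have $|2xq(x)-\frac12|\le0.005$ and $0<q(x)\le3\Lambda$. With
\eqref{eq:m} this gives
\begin{equation}\label{eq:half}
0.49\le\bigl|\bigl(w_j(\tau)-w_j(\tau')\bigr)q(x)\bigr|\le0.51 .
\end{equation}

\emph{Step 2: the terms with $i>j$.} By \eqref{eq:growth}, their total contribution to
$b^j\Phi^c_{\tau,y}(a)$ has absolute value at most
\[
2A_0\sum_{l\ge1}(m^d/b)^l\le2A_0/m\le0.01 .
\]

\emph{Step 3: the terms with $i<j$.} Put
\[
U(y)=b^j\Bigl(y-\sum_{i<j}b^{-i}F(b^iy)\,p(a/\ell_i)\Bigr),\qquad U_N=U(Nb^{-j})\quad(N\in\Z).
\]
For $i=j-l$ we have $0\le p(a/\ell_i)\le A_0m^{-2l}$. Moreover
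\[
\sum_{l\ge1}b^l\,(m/b)^l\,A_0m^{-2l}\le2A_0/m\le0.01 .
\]
So \eqref{eq:F2} gives, for $N\in\Z$ and $0\le z<1$,
\begin{equation}\label{eq:U}
U_{N+1}-U_N\ge0.99,\qquad \bigl|U\bigl((N+z)b^{-j}\bigr)-U_N-z\bigr|\le0.01 .
\end{equation}
The rest of the contribution of these terms is
$\Gamma=\sum_{i<j}b^{j-i}w_i(\tau)q(a/\ell_i)$. It is the same for $\tau$ and $\tau'$.

\emph{Step 4: the term with $i=j$.} Write $b^jy=N+z$ with $N\in\Z$ and $0\le z<1$. By \eqref{eq:pq}
and \eqref{eq:F1}, the product $F(b^jy)p(x)$ differs from $z$ by at most $\frac1{16}+0.01$. Together
with Steps 2 and 3 this gives
\[
\Bigl|b^j\bigl(y+\Phi^c_{\tau,y}(a)\bigr)-U_N-\Gamma-w_j(\tau)q(x)\Bigr|\le\tfrac1{16}+0.03<0.1 .
\]
The same holds for $\tau',y'$, with some integer $N'$. By \eqref{eq:U}, the number $|U_N-U_{N'}|$ is
either $0$ or at least $0.99$. In both cases \eqref{eq:half} shows that the expression in the lemma
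is at least $(0.48-0.2)b^{-j}\ge b^{-J}$.
\end{proof}

\subsection{The labels}

For most $y$, the polynomials \eqref{eq:Phi} use very little information about $y$. Put
$\vartheta=1/\log_2b$. Let $E$ be the set of $y\in\R$ such that at most $\vartheta J$ of the first
$2J$ base-$b$ digits of $\{y\}$ are special. The \emph{type} of $y\in E$ is the following record of
these $2J$ digits. A special digit is recorded in full. For any other digit we record only that it is
not special, and its run.

\begin{lemma}\label{lem:labels}
The set $[0,1)\setminus E$ has measure at most $\exp(-\vartheta J/2)$. There are at most $2^{11J}$
types. For $y\in E$, the polynomial $\Phi^c_{\tau,y}$ is determined by $c$, $\tau$ and the type
of $y$.
\end{lemma}

\begin{proof}
For uniform $y\in[0,1)$, the digits are special independently with probability $1/m$. By Markov's
inequality for the exponential of the number of special digits, the measure in question is at most
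$\exp(-\vartheta J)(1+2/m)^{2J}$. By \eqref{eq:m} this is at most $\exp(-\vartheta J/2)$.

There are at most $2^{2J}$ choices for the special positions, $b^{\vartheta J}=2^J$ choices for the
digits in them, and $16^{2J}$ choices for the runs of the other digits. The product is $2^{11J}$.

Let $x$ have base-$b$ expansion $0.x_1x_2\dots$, and let $x_{l_0}$ be its first digit that is not
special. Then
\[
F(x)=\sum_{l=1}^{l_0}(m/b)^l\cdot\#\{\text{special digits smaller than }x_l\}.
\]
The last term depends only on the run of $x_{l_0}$. If $y\in E$ and $0\le i<J$, then one of the
digits of $\{y\}$ in positions $i+1,\dots,2J$ is not special. So the type of $y$ determines
$F(b^iy)$.
\end{proof}

\subsection{From polynomials to lines}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Put $h=2Kd$ and $A=2d+3$, and let $B=m^J$ be large.

\emph{Step 1: the slopes.} Give each channel $c$ its own $d$ consecutive coordinates
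$\xi_{c,0},\dots,\xi_{c,d-1}$ of $\R^h$, in this order. For $(\tau,\xi)\in[0,1)^{1+h}$ put
\[
y_c=B^d\sum_{i=0}^{d-1}(\tau/B)^i\,\xi_{c,i}.
\]
Write $\Phi^c_{\tau,y_c}(X-\tau)=(X-\tau)\sum_{i=0}^{d-1}\phi_{c,i}X^i$, and define
\begin{equation}\label{eq:s}
s^0_{c,i}(\tau,\xi)=B^{i-d}\phi_{c,i}-\sum_{l=i+1}^{d-1}B^{i-l}\tau^{l-1-i}\xi_{c,l}.
\end{equation}
The $\phi_{c,i}$ are bounded, so $\|s^0\|=O(1/B)$. From
$X^l-\tau^l=(X-\tau)\sum_{i<l}X^i\tau^{l-1-i}$ we obtain the polynomial identity
\begin{equation}\label{eq:identity}
B^d\sum_{i=0}^{d-1}(X/B)^i\bigl(\xi_{c,i}+(X-\tau)s^0_{c,i}\bigr)=y_c+\Phi^c_{\tau,y_c}(X-\tau).
\end{equation}

\emph{Step 2: the domain and the labels.} Let $G^0$ consist of the $(\tau,\xi)\in[0,1)^{1+h}$ such
that $y_c\in E$ for every $c$, and all coordinates of $\xi$ lie in $[B^{-1/2},1-B^{-1/2}]$. When
$\xi_{c,0}$ is uniform in $[0,1)$ and the other variables are fixed, $y_c$ is uniform modulo $1$. By
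Lemma~\ref{lem:labels}, the measure of $G^0$ is at least
\[
1-2K\exp(-\vartheta J/2)-2hB^{-1/2}\ge1-B^{-\gamma}
\]
for a fixed $\gamma>0$ and all large $J$. There are at most $2^{22KJ}=B^{1/8}$ possible lists of
types of the numbers $y_c$. Number these lists from $0$, and let $\lambda^0(\tau,\xi)$ be the number
of the list belonging to $(\tau,\xi)$. Extend $G^0$, $s^0$ and $\lambda^0$ periodically. By
Lemma~\ref{lem:labels} and \eqref{eq:s}, they satisfy \ref{B:tri}.

\emph{Step 3: separation.} Take two points of $G^0$ with $\tau,\tau'\in[0,1)$ and
$\frac1{4B}\le|\tau-\tau'|<\frac14$. With $X=\frac12(\tau+\tau')$, the vector in \ref{B:sep}, formed
with $s^0$, is
\[
\omega=\bigl(\xi+(X-\tau)s^0(\tau,\xi)\bigr)-\bigl(\xi'+(X-\tau')s^0(\tau',\xi')\bigr).
\]
If $\xi$ and $\xi'$ lie in different cubes of the integer grid, then
$\|\omega\|\ge2B^{-1/2}-O(1/B)$. Otherwise we may assume that $\xi,\xi'\in[0,1)^h$. Take the channel
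$c$ of Lemma~\ref{lem:separation} and subtract the two identities \eqref{eq:identity}. The
polynomials $\Phi$ are even and $\sum_i(X/B)^i\le2$, so
\[
2B^d\|\omega\|\ge b^{-J}\ge B^{-d-2}.
\]
In both cases $\|\omega\|\ge B/(2Q)$.

\emph{Step 4: rounding.} A translate of $Q^{-1}\Z^{1+h}$ has one point in each $Q$-cube, which we
call its sample point. By averaging, we can choose the translate so that a proportion at least
$1-B^{-\gamma}$ of the sample points in $[0,1)^{1+h}$ lie in $G^0$. Let $G$ be the union of the
$Q$-cubes whose sample points lie in $G^0$. On each of these cubes, let $s$ and $\lambda$ be the
values of $s^0$ and $\lambda^0$ at the sample point.

Property \ref{B:dense} is clear. Property \ref{B:tri} persists, because each coordinate of the sample
point depends only on the corresponding coordinate of the original point. In \ref{B:sep}, passing to
sample points changes $\tau-\tau'$ by at most $2/Q$, so Step~3 applies to them. It changes the vector
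by at most $4/Q$. Since $B/2-4\ge1$, \ref{B:sep} follows.
\end{proof}

\section{A proof of hypotheses (H1)--(H4)}\label{sec:assembly}

We now construct the family required by Theorem~\ref{thm:tracks}. From Section~\ref{sec:block} we
use only the statement of Proposition~\ref{prop:block}.

\subsection{The scales}

Put $\eta=1/(40A)$. Fix an integer $g$ with $(1-\eta/4)^g\le\frac12$, and let $k=gh$. Let $R_*$ be a
large constant, let $\delta$ be small in terms of $R_*$, and put $S=\delta^{2/5}$.

Start with $R_1=\delta^{-1/2}$. As long as $R_\nu\ge R_*$, let $B_\nu$ be the largest power of $m$
not exceeding $R_\nu^\eta$, and put
\[
Q_\nu=B_\nu^A,\qquad R_{\nu+1}=R_\nu/\sqrt{B_\nu}.
\]
For large $R_*$ we have $R_\nu^{\eta/2}\le B_\nu\le R_\nu^\eta$ and $B_\nu\ge2^{16}$, and
Proposition~\ref{prop:block} applies to each $B_\nu$. The process stops after \emph{stages}
$\nu=1,\dots,T$, with $4\le R_{T+1}<R_*$. By the choice of $\eta$ and $g$,
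\begin{equation}\label{eq:R}
Q_\nu\le R_\nu^{1/40},\qquad\text{and}\qquad R_{\nu+g}\le R_\nu^{1/2}\quad\text{if }\nu+g\le T .
\end{equation}
For $\nu\le T+1$ put
\[
D_\nu=\sqrt\delta\,R_\nu,\qquad \eps_\nu=\sqrt{\delta/R_\nu}.
\]
Stage $\nu$ will deal with time differences between $D_{\nu+1}$ and $D_\nu$. Its units of slope,
time and position are
\[
\kappa_\nu=\begin{cases}S/4,&\nu\le g,\\ \kappa_{\nu-g}/Q_{\nu-g}^2,&\nu>g,\end{cases}
\qquad L_\nu=D_\nu\sqrt{B_\nu},\qquad H_\nu=\kappa_\nu L_\nu .
\]

\begin{lemma}\label{lem:scales}
The following inequalities hold.
\begin{enumerate}[leftmargin=2.2em,label=(\alph*)]
\item $\delta\le H_\nu/Q_\nu^3$ for $\nu\le T$.
\item $2\sqrt{\delta R_\nu}\le D_\nu/Q_\nu^3$ for $\nu\le T$.
\item $D_{\nu+g}\le D_\nu/Q_\nu^3$ for $\nu+g\le T$.
\item $\sum_{\mu<\nu}B_\mu^{1/8}\eps_\mu\le\frac12\eps_\nu$ for $\nu\le T+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
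By \eqref{eq:R}, the product of the $Q_\mu^2$ over one residue class modulo $g$ is at most
$R_1^{1/10}=\delta^{-1/20}$. So $\kappa_\nu\ge\frac14\delta^{9/20}\ge\sqrt\delta$, and
$H_\nu\ge\delta R_\nu\ge\delta Q_\nu^3$. This is (a). Part (b) holds because
$2Q_\nu^3\le Q_\nu^4\le R_\nu^{1/2}$. Part (c) follows from (b) and \eqref{eq:R}. Finally,
$\eps_{\mu+1}=B_\mu^{1/4}\eps_\mu$. Hence $B_\mu^{1/8}\eps_\mu\le\frac14\eps_{\mu+1}$ and
$\eps_\mu\le\frac12\eps_{\mu+1}$, which gives (d).
\end{proof}

\subsection{The construction}

Write $\R^k=(\R^h)^g$. For $x\in\R^k$ let $x^{(\nu)}\in\R^h$ be the component whose index is congruent
to $\nu$ modulo $g$. All congruences below are modulo $g$. A \emph{seed} is a pair
\[
(u,x)\in\bigl(D_{T+1}\Z\cap[0,\tfrac14]\bigr)\times\bigl(\delta\Z^k\cap[0,\tfrac S2]^k\bigr).
\]
Choose shifts $(\alpha_\nu,\beta_\nu)\in[0,1)\times[0,1)^h$ for $\nu\le T$, independently and
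uniformly at random. The same shifts are used for all seeds.

Each seed passes through the stages in order. At stage $\nu$ it is either discarded, or it receives a
vector $s_\nu\in[-1,1]^h$ and a label $\lambda_\nu$. If it has reached stage $\nu$, put
\[
\sigma_\nu^-=\sum_{\mu<\nu,\ \mu\equiv\nu}\kappa_\mu s_\mu,\qquad
\tau_\nu=\frac u{L_\nu}+\alpha_\nu,\qquad
\xi_\nu=\frac{x^{(\nu)}-u\sigma_\nu^-}{H_\nu}+\beta_\nu .
\]
Take the block $(G,s,\lambda)$ with parameter $B_\nu$. The seed is kept if
\begin{enumerate}[leftmargin=2.2em,label=(\roman*)]
\item $(\tau_\nu,\xi_\nu)\in G$,
\item\label{K:grid} each coordinate of $(\tau_\nu,\xi_\nu)$ is at distance at least $Q_\nu^{-2}$ from
$Q_\nu^{-1}\Z$, and
\item\label{K:time} $\tau_\nu$ is at distance greater than $B_\nu^{-1/2}$ from $\Z$.
\end{enumerate}
In that case $s_\nu=s(\tau_\nu,\xi_\nu)$ and $\lambda_\nu=\lambda(\tau_\nu,\xi_\nu)$.

Given the earlier shifts, $(\tau_\nu,\xi_\nu)$ is uniform modulo $\Z^{1+h}$. So the probability that a
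given seed is ever discarded is at most
\[
\sum_{\nu=1}^T\Bigl(B_\nu^{-\gamma}+2(h+1)Q_\nu^{-1}+2B_\nu^{-1/2}\Bigr).
\]
We have $Q_\nu\ge B_\nu\ge R_\nu^{\eta/2}\ge(2^{T-\nu}R_*)^{\eta/2}$. Hence this sum is less than
$\frac12$ once $R_*$ is large, independently of $\delta$. Fix shifts for which at least half of the
seeds survive.

To a surviving seed we attach the track $(t,y,\sigma)$ given by
\[
\sigma^{(\nu)}=\sum_{\mu\le T,\ \mu\equiv\nu}\kappa_\mu s_\mu,\qquad
t=u+\sum_{\nu=1}^T\lambda_\nu\eps_\nu,\qquad y=x+(t-u)\sigma .
\]
Let $\mathcal F$ be the family of these tracks. The affine function of the track is
$Y(X)=x+(X-u)\sigma$. For every stage $\nu$ we therefore have
\begin{equation}\label{eq:Y}
Y^{(\nu)}(X)=H_\nu(\xi_\nu-\beta_\nu)+X\sigma_\nu^-+(X-u)(\kappa_\nu s_\nu+\sigma_\nu^+),
\qquad\|\sigma_\nu^+\|\le2\kappa_\nu/Q_\nu^2,
\end{equation}
where $\sigma_\nu^+$ is the sum of $\kappa_\mu s_\mu$ over the stages $\mu>\nu$ with $\mu\equiv\nu$.

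\subsection{Hypotheses (H1) and (H2)}

We have $\|\sigma\|\le S/2$, and Lemma~\ref{lem:scales}(d) gives
\begin{equation}\label{eq:tu}
0\le t-u\le\tfrac12\eps_{T+1}\le\tfrac12\sqrt\delta .
\end{equation}
This proves \ref{H:size}. Two distinct surviving seeds fall into one of three cases.
\begin{enumerate}[leftmargin=4.2em,label=Case \arabic*.]
\item $u\ne u'$. Then $|t-t'|\ge D_{T+1}-\frac12\sqrt\delta\ge\sqrt\delta$.
\item $u=u'$, and $\lambda_\nu\ne\lambda_\nu'$ for some $\nu$. For the largest such $\nu$,
Lemma~\ref{lem:scales}(d) gives $|t-t'|\ge\frac12\eps_\nu$.
\item $u=u'$, and all labels agree. Then $t=t'$.
\end{enumerate}
Since $\eps_\nu\ge\eps_1=\delta^{3/4}$, hypothesis \ref{H:times} follows.

\subsection{Hypotheses (H3) and (H4)}

\begin{lemma}\label{lem:agree}
Let two surviving seeds, a number $X$ and a stage $\nu$ satisfy
\[
\|Y(X)-Y'(X)\|<\delta\qquad\text{and}\qquad a:=\max(|X-u|,|X-u'|)\le D_\nu/Q_\nu^3 .
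\]
Then $s_\mu=s_\mu'$ and $\lambda_\mu=\lambda_\mu'$ for all $\mu\le\nu$ with $\mu\equiv\nu$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:scales}(c), every such $\mu$ satisfies $a\le D_\mu/Q_\mu^3\le L_\mu/Q_\mu^3$. We use
induction on $\mu$ within the residue class. By the induction hypothesis, the two seeds have the same
$\sigma_\mu^-$. So \eqref{eq:Y} and Lemma~\ref{lem:scales}(a) give
\[
\|\xi_\mu-\xi_\mu'\|\le\frac{\delta+4a\kappa_\mu}{H_\mu}\le\frac5{Q_\mu^3},
\qquad |\tau_\mu-\tau_\mu'|\le\frac{2a}{L_\mu}\le\frac2{Q_\mu^3}.
\]
By \ref{K:grid}, the points $(\tau_\mu,\xi_\mu)$ and $(\tau_\mu',\xi_\mu')$ lie in the same
$Q_\mu$-cube. The functions $s$ and $\lambda$ are constant on it.
\end{proof}

Suppose now that two distinct surviving seeds and a number $X$ satisfy \eqref{eq:window} and
$\|Y(X)-Y'(X)\|<\delta$. Let $a$ be as in Lemma~\ref{lem:agree}. We reach a contradiction in each of
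the three cases.

\emph{Case 1.} Choose $\nu\le T$ with $D_{\nu+1}\le|u-u'|\le D_\nu$. By \eqref{eq:window} and
\eqref{eq:tu},
\[
\bigl|X-\tfrac12(u+u')\bigr|\le\sqrt\delta,\qquad\text{and so}\qquad a\le D_\nu .
\]
The two seeds have the same $\sigma_\nu^-$. This is trivial if $\nu\le g$. If $\nu>g$, it follows from
Lemma~\ref{lem:scales}(c) and Lemma~\ref{lem:agree}, applied to the stage $\nu-g$. Hence \eqref{eq:Y}
gives
\[
\frac{Y^{(\nu)}(X)-Y'^{(\nu)}(X)}{H_\nu}
=\xi_\nu-\xi_\nu'-\tfrac12(\tau_\nu-\tau_\nu')(s_\nu+s_\nu')+\mathcal E,
\qquad
\|\mathcal E\|\le\frac{2\sqrt\delta}{L_\nu}+\frac{4a}{L_\nu Q_\nu^2}\le\frac6{Q_\nu^2},
\]
where the last inequality uses Lemma~\ref{lem:scales}(b). We have
$1/B_\nu\le|\tau_\nu-\tau_\nu'|\le B_\nu^{-1/2}\le\frac18$, and
$\lfloor\tau_\nu\rfloor=\lfloor\tau_\nu'\rfloor$ by \ref{K:time}. So \ref{B:sep} applies, and
\[
\|Y(X)-Y'(X)\|\ge H_\nu\bigl(Q_\nu^{-1}-6Q_\nu^{-2}\bigr)\ge H_\nu/Q_\nu^3\ge\delta .
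\]
This is a contradiction.

\emph{Case 2.} Here $\lambda_\nu\ne\lambda_\nu'$ and $|t-t'|\ge\frac12\eps_\nu$. By \eqref{eq:window},
\[
\bigl|X-\tfrac12(t+t')\bigr|\le\delta/\eps_\nu=\sqrt{\delta R_\nu}.
\]
With \eqref{eq:tu} and Lemma~\ref{lem:scales}(b), this gives
$a\le2\sqrt{\delta R_\nu}\le D_\nu/Q_\nu^3$. Lemma~\ref{lem:agree} yields
$\lambda_\nu=\lambda_\nu'$, a contradiction.

\emph{Case 3.} Here $x\ne x'$. Choose a component $j$ with $x^{(j)}\ne x'^{(j)}$, and let $i$ be the
largest index of a coordinate in which these two vectors differ. We show by induction over the stages
$\nu\equiv j$ that $s_\nu$ and $s_\nu'$ agree in all coordinates of index at least $i$. If this holds
at the earlier stages, then $\xi_\nu$ and $\xi_\nu'$ agree in all coordinates of index greater than
$i$, because $u=u'$. Also $\tau_\nu=\tau_\nu'$ and $\lambda_\nu=\lambda_\nu'$. So \ref{B:tri} gives
the assertion at stage $\nu$. It follows that the $i$-th coordinate of $Y^{(j)}(X)-Y'^{(j)}(X)$ equals
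that of $x^{(j)}-x'^{(j)}$. This is a non-zero multiple of $\delta$, a contradiction.

Thus \ref{H:sep} holds. Taking $X=\frac12(t+t')$, we also see that distinct surviving seeds give
distinct tracks. Since $D_{T+1}<R_*\sqrt\delta$,
\[
\#\mathcal F\ge\frac12\cdot\frac1{4R_*\sqrt\delta}\cdot\Bigl(\frac S{2\delta}\Bigr)^k,
\]
which is \ref{H:count}. Theorem~\ref{thm:tracks} now gives Theorem~\ref{thm:main} with
$n_0=2gh+2$. \qed

\section{Where the construction comes from}\label{sec:motivation}

The proof is complete, and this section is only commentary.

\subsection{The staircase}
Consider one term of \eqref{eq:Phi}, with $F(y)$ replaced by $\{y\}$. At its own scale, this term
collapses the real line almost onto a lattice, and shifts the lattices of the two times against each
other by half a period. No points have to be removed. At smaller scales it contracts each period
slightly and opens a gap between consecutive periods. Neither effect disturbs the later terms, since
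only the lower bound on $U_{N+1}-U_N$ in \eqref{eq:U} is needed. These gaps come from the jumps that
Section~\ref{subsec:obstruction} calls for.

Collapsing makes curves with equal times run into each other, so they have to be told apart by labels.
With the function $\{y\}$ there would be far too many labels. The Cantor staircase is constant on most
of each period, and it is still regular enough for \eqref{eq:U}.

\subsection{The stages}
A single block removes a factor $B$ from the range of time differences, but it needs a precision of
$B^{-A}$. Condition \eqref{eq:window} locates $X$ only to within $\sqrt\delta$ for the closest times.
So one block cannot do all the work, and the blocks must become smaller as the time differences
approach $\sqrt\delta$. The number of stages is of order $\log\log(1/\delta)$. Two facts keep this
from mattering. Each group of coordinates can be used again after $g$ stages, so the dimension stays
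bounded. The losses are bounded by a convergent series, so only a constant factor is given up.

\subsection{Low dimensions}
Dimensions are spent on encoding polynomials by lines, on the channels, and on the $g$ groups of
coordinates. None of this room is available in $\R^3$. By Lemma~\ref{lem:basic}(b), the dimensions in
which the volume bound has the right order form a half-line. We have shown that this half-line is not
empty, and it remains to find where it begins.

\end{document}
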